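\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\pe}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\title{A short proof of the fluctuation lower bound in planar
first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
First-passage percolation (FPP) on $\Z^2$ is the random metric $T$ generated by
i.i.d.\ edge weights. Damron, Hanson, Houdr\'e and Xu proved that $T(0,x)$
fluctuates at least on the scale $\sqrt{\log\|x\|}$, assuming only that the atom
at the bottom of the weight distribution is subcritical. We give a short proof of
their theorem in its full generality. It consists of one Peierls bound and one
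application of the Cauchy--Schwarz inequality, and its only outside input is
exponential decay in subcritical percolation. The argument shows more: $T(0,x)$
lies in any given unit interval with probability at most $C/\sqrt{\log\|x\|}$.
It also covers FPP in thin cylinders. The method is to lower all the weights in
one ball of fixed radius, and to count the balls for which this pushes $T(0,x)$
below a given level.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $(t_e)$ be i.i.d.\ random variables with values in $[0,\infty)$, indexed by
the nearest-neighbor edges of $\Z^2$. The passage time $T(\Gamma)$ of a finite
lattice path $\Gamma$ is the sum of the weights along it, and
\[
T(x,y)=\inf_{\Gamma:x\to y}T(\Gamma),\qquad x,y\in\Z^2 .
\]
We write $\|x\|$ for the Euclidean norm, and refer to \cite{ADH} for a general
account of the model.

The fluctuations of $T(0,x)$ are predicted to have order $\|x\|^{1/3}$, but the
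known general lower bounds are logarithmic. Newman--Piza \cite{NP} proved that
$\mathrm{Var}\,T(0,x)\ge c\log\|x\|$. A large variance may be caused by rare
events, so it is a stronger statement that $T(0,x)$ does not concentrate on any
interval of length $o(\sqrt{\log\|x\|})$. This was shown by Pemantle--Peres
\cite{PP} for exponential weights and by Chatterjee \cite{C} for a class of
smooth densities. General distributions were treated by
Damron--Hanson--Houdr\'e--Xu \cite{DHHX} and, with a moment condition in one
regime, by Bates--Chatterjee \cite{BC}. Later, Elboim \cite{E} found a short
Mermin--Wagner argument that gives a small ball estimate for absolutely
continuous weights.

Both proofs for general distributions lower the weights of scattered single
edges. They therefore need to know that geodesics contain many edges whose
weights can be lowered. This is a serious difficulty when the edges of minimal
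weight percolate. Both papers overcome it with Marchand's strict inequality for
time constants \cite{M}, which extends that of van den Berg--Kesten \cite{BK}.
To avoid a moment condition, \cite{DHHX} adds the shape theorem of
Cerf--Th\'eret \cite{CT} and estimates on geodesic lengths and on holes in the
infinite cluster. The fluctuation bound then comes from Sperner's theorem,
applied to a conditional mean of a truncated passage time.

The proof given here uses none of these tools, nor even the existence of
geodesics. Two changes make this possible. First, we lower the weights in a whole
ball of fixed radius. This speeds up a path that has a heavy edge there, and also
one that makes a detour there, so we never need to know which of the two a
geodesic does. Second, we alter just one ball at a time. The effect on the event
$\{T(0,x)<r\}$ is then a covariance, and covariances can be summed by
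Cauchy--Schwarz.

\subsection{Main results}

Let $F$ be the distribution function of $t_e$ and let $I$ be the infimum of its
support. Denote by $p_c=1/2$ and $\vec p_c$ the thresholds of bond percolation
and oriented bond percolation on $\Z^2$. Our only assumption is the one made in
\cite{DHHX}:
\begin{equation}\label{eq:assumption}
F(0)<p_c\ \text{ if } I=0,\qquad\quad F(I)<\vec p_c\ \text{ if } I>0 .
\end{equation}

\begin{thm}[Damron--Hanson--Houdr\'e--Xu]\label{thm:main}
Under \eqref{eq:assumption}, one can choose real numbers $A_x,B_x$, for
$x\in\Z^2$, so that the three quantities
\[
\prob(T(0,x)\le A_x),\qquad \prob(T(0,x)\ge B_x),\qquad
\frac{B_x-A_x}{\sqrt{\log\|x\|}}
\]
all have a positive limit inferior as $\|x\|\to\infty$.
\end{thm}

We obtain this as an immediate consequence of a small ball estimate.

\begin{thm}\label{thm:ball}
Under \eqref{eq:assumption}, there is $C_1=C_1(F)$ such that for all
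$x\in\Z^2$ with $\|x\|\ge2$,
\[
\sup_{r\in\mathbb R}\prob\big(T(0,x)\in[r,r+1]\big)
\le\frac{C_1}{\sqrt{\log\|x\|}} .
\]
\end{thm}

\begin{rem}
In \cite{DHHX}, a bound of this form is proved for the conditional mean
mentioned above, but not for $T(0,x)$ itself. For absolutely continuous $F$,
Theorem~\ref{thm:ball} is the result of Elboim \cite{E}. To our knowledge it is
new for other distributions. Ahlberg--de la Riva \cite{AR} list the decay of the
left side as an open problem for discrete weights. For two-valued weights,
Dembin--Elboim \cite{DE} have small ball estimates for rectangle crossing times,
again based on \cite{BK,M}.
\end{rem}

The same proof applies in cylinders. For $\alpha>0$ and $x\neq0$, let
$\mathcal C(x;\alpha)$ consist of the points of $\mathbb R^2$ at Euclidean
distance at most $\|x\|^\alpha$ from the line $\mathbb Rx$. Let $T(0,x;\alpha)$
be the infimum of $T(\Gamma)$ over the paths from $0$ to $x$ inside this set.

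\begin{thm}\label{thm:cylinder}
Assume \eqref{eq:assumption}, fix $\alpha>0$, and put
$s_x=\max\{\|x\|^{(1-\alpha)/2},\sqrt{\log\|x\|}\}$. There is
$C_2=C_2(F,\alpha)$ such that for all $x\in\Z^2$ with $\|x\|\ge 2$,
\[
\sup_{r\in\mathbb R}\prob\big(T(0,x;\alpha)\in[r,r+1]\big)\le \frac{C_2}{s_x}.
\]
Consequently, Theorem~\ref{thm:main} holds for $T(0,x;\alpha)$ with $s_x$ in
place of $\sqrt{\log\|x\|}$.
\end{thm}

This contains the second theorem of \cite{DHHX}. Theorems~\ref{thm:main} and
\ref{thm:ball} are proved in Section~\ref{sec:proof}, and
Theorem~\ref{thm:cylinder} in Section~\ref{sec:cylinder}.

\begin{rem}
The ingredients have well-known sources. Slow regions, their Peierls estimate and
shortcuts through them (Lemmas~\ref{lem:slow}--\ref{lem:shortcut}) are the
elementary part of the modification argument of van den Berg--Kesten \cite{BK}.
Lemma~\ref{lem:cs} is a variant of the inequality behind the Newman--Piza
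variance bound \cite{NP}, which also allows blocks of edges and goes back to
Wehr--Aizenman \cite{WA}. We apply it to an indicator function. In that form it
is a block version of the fact that the squared influences of a monotone Boolean
function have sum at most one \cite{OD}. Weighting by the inverse distance to the
origin is standard in this problem \cite{C,BC,E}. Pivotality and small ball
probabilities are compared in \cite{AR,DE} in the opposite direction, to bound
influences. Our contribution is to combine these ideas in a way that makes the
strict inequality for time constants unnecessary.
\end{rem}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:ball}}\label{sec:proof}

Write $|z|$ for the $\ell^1$ norm. A path from $z$ to $y$ is \emph{direct} if it
has exactly $|y-z|$ edges. We quote two classical facts about percolation on
$\Z^2$ in which edges are open independently with probability $p$. In both, the
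constants $C,c>0$ depend only on $p$.
\begin{itemize}
\item[(P1)] If $p<p_c$, then with probability at most $Ce^{-cL}$ there is an open
path from $0$ to $\{y:|y|=L\}$. (See \cite[Theorem~5.4]{G}.)
\item[(P2)] If $p<\vec p_c$, then with probability at most $Ce^{-cL}$ there is an
open path from $0$ that takes $L$ steps, each up or to the right. (See
\cite[Section~7]{D}.)
\end{itemize}

For an integer $L\ge1$, to be fixed in step 1, let $D(z)$ be the set of edges
with both endpoints in the ball $\{y:|y-z|\le L\}$. Each such edge has an
endpoint within distance $L-1$ of $z$, so
\begin{equation}\label{eq:disjoint}
D(z)\cap D(z')=\emptyset\quad\text{if }|z-z'|\ge 2L .
\end{equation}

\subsection{Outline of the proof}

In step 1 we call $z$ slow if every way of leaving $D(z)$ from its center takes
longer, by at least a fixed $\delta$, than a direct path of nearly minimal
weights would. We show that all long paths from $0$ contain many slow vertices.
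In step 2 we call $z$ pivotal if lowering the weights in $D(z)$ takes $T(0,x)$
below a level $r$. When $T(0,x)\in[r,r+\delta)$, the slow vertices of a nearly
optimal path are pivotal. On this event, then, the sum of $1/|z|$ over pivotal
vertices is typically at least of order $\log\|x\|$. By Cauchy--Schwarz, the mean
of that sum is at most of order $\sqrt{\log\|x\|}$. Step 3 concludes with
Markov's inequality.

\subsection{Step 1. Slow vertices.}

\begin{defin}
Given $L$, $a>I$ and $\delta>0$, a vertex $z$ is slow if every path in $D(z)$
from $z$ to $\{y:|y-z|=L\}$ has passage time at least $aL+\delta$. Otherwise it
is fast.
\end{defin}

\begin{lem}\label{lem:slow}
One can choose $L$, $a>I$ and $\delta>0$ so that $q:=\prob(0\text{ is fast})$
is at most $1/(512L^2)$.
\end{lem}

\begin{proof}
Since $F$ is right-continuous, \eqref{eq:assumption} provides $\delta>0$ such
that
\[
F(2\delta)<p_c\ \text{ if }I=0,\qquad\quad
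F(I+2\delta)<\vec p_c\ \text{ and }\ 2\delta\le I\ \text{ if }I>0 .
\]
Call $e$ open if $t_e\le I+2\delta$. For a given $L$, set $a=I+\delta/L$. If $0$
is fast, some path from $0$ to $\{y:|y|=L\}$ has passage time less than
$IL+2\delta$. This path has at least $L$ edges, each of weight at least $I$, so
all of them are open. If $I>0$, the path is also direct, because $L+1$ edges
would cost at least $IL+2\delta$. Now apply (P1) if $I=0$, and apply (P2) in each
of the four quadrants if $I>0$. This gives $q\le4Ce^{-cL}$ with $C,c$ independent
of $L$, so any large $L$ will do.
\end{proof}

Fix these values of $L$, $a$ and $\delta$. For $k\ge1$, let $G_k$ be the event
that every path from $0$ to $\{y:|y|>4Lk\}$ contains at least $k$ distinct slow
vertices $z$ with $0<|z|\le4Lk$.

\begin{lem}\label{lem:peierls}
For all $k\ge1$, one has $\prob(G_k^c)\le2^{-k}$.
\end{lem}

\begin{proof}
Take a path from $0$ to $\{y:|y|>4Lk\}$. Put $u_0=0$, and for $i=1,\dots,2k$ let
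$u_i$ be the position of the path at its last visit to
$\{y:|y-u_{i-1}|\le2L\}$. Since $|u_i|\le2Li\le4Lk$, the path does not end there.
Hence $|u_i-u_{i-1}|=2L$, and the rest of the path stays at distance more than
$2L$ from $u_{i-1}$. It follows that $u_0,\dots,u_{2k}$ are at mutual distances
at least $2L$.

At most $(8L)^{2k}$ sequences starting at $0$ have steps of length $2L$ and
mutual distances at least $2L$. For each of them, the events
$\{u_i\text{ is fast}\}$ are independent by \eqref{eq:disjoint}. If $G_k$ fails,
one of these sequences has at least $k$ fast vertices among $u_1,\dots,u_{2k}$.
Therefore
\[
\prob(G_k^c)\le(8L)^{2k}\binom{2k}{k}q^k\le(256L^2q)^k\le2^{-k}.\qedhere
\]
\end{proof}

\subsection{Step 2. Pivotal vertices.}

Let $H_z$ be the event that $t_e\le a$ for all $e\in D(z)$. Its probability
$\rho$ does not depend on $z$, and is positive because $a>I$. We may assume that
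$t_e=F^{-1}(U_e)$, where the $U_e$ are independent and uniform on $(0,1)$, and
$F^{-1}(u)=\inf\{t:F(t)\ge u\}$. For each $z$, define lowered weights by
\[
t^z_e=\begin{cases}
F^{-1}\big(F(a)U_e\big)&\text{if }e\in D(z),\\
t_e&\text{otherwise},
\end{cases}
\]
and let $T^z$ be the corresponding passage time. Then $t^z_e\le t_e$ for all $e$,
and $t^z_e\le a$ for $e\in D(z)$. Since $\{t_e\le a\}=\{U_e\le F(a)\}$, the law
of $(t_e^z)$ is that of $(t_e)$ conditioned on $H_z$.

\begin{defin}
Fix $x\in\Z^2$ and $r\in\mathbb R$. A vertex $z$ is pivotal if
$T^z(0,x)<r\le T(0,x)$.
\end{defin}

The first lemma produces pivotal vertices, and the second limits their number.

\begin{lem}\label{lem:shortcut}
Suppose that $T(0,x)\ge r$ and that $\Gamma$ is a path from $0$ to $x$ with
$T(\Gamma)<r+\delta$. Then every slow vertex $z$ of $\Gamma$ with $|x-z|\ge L$ is
pivotal.
\end{lem}

\begin{proof}
Follow $\Gamma$ from $z$ until it first reaches a vertex $y$ with $|y-z|=L$. This
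segment lies in $D(z)$, so its passage time is at least $aL+\delta$. Replace it
by a direct path from $z$ to $y$. The new segment has $L$ edges, all in $D(z)$,
so it costs at most $aL$ in the weights $t^z$. The rest of $\Gamma$ costs no more
in $t^z$ than in $t$. Thus $T^z(0,x)\le T(\Gamma)-\delta<r$.
\end{proof}

\begin{lem}\label{lem:cs}
Let $(w_z)_{z\in\Z^2}$ be nonnegative, nonrandom and finitely supported, and let
$W=\sum_z w_z\one_{\{z\text{ is pivotal}\}}$. Then
\[
\pe W\le\frac{4L}{\rho}\Big(\sum_z w_z^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $E=\{T(0,x)<r\}$. Because $T^z\le T$,
\[
\prob(z\text{ is pivotal})=\prob(T^z(0,x)<r)-\prob(E)
=\prob(E\mid H_z)-\prob(E)=\frac{\mathrm{Cov}(\one_E,\one_{H_z})}{\rho}.
\]
With $S=\sum_zw_z\one_{H_z}$, the Cauchy--Schwarz inequality gives
\[
\pe W=\rho^{-1}\,\mathrm{Cov}(\one_E,S)\le\rho^{-1}\sqrt{\mathrm{Var}\,S}.
\]
By \eqref{eq:disjoint}, $H_y$ and $H_z$ are independent unless $|y-z|<2L$, and
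for each $z$ there are at most $(4L)^2$ such $y$. So
\[
\mathrm{Var}\,S\le\sum_{|y-z|<2L}w_yw_z
\le\sum_{|y-z|<2L}\frac{w_y^2+w_z^2}{2}\le(4L)^2\sum_zw_z^2.\qedhere
\]
\end{proof}

\subsection{Step 3. Small ball bound and conclusion.}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Put $n=\lfloor|x|/(5L)\rfloor$. By enlarging $C_1$, we may assume that $n$
exceeds any given constant depending on $F$. Let $w_z=1/|z|$ for $0<|z|\le4Ln$,
and $w_z=0$ otherwise. There are $4j$ vertices with $|z|=j$, so
\begin{equation}\label{eq:norm}
\sum_zw_z^2=\sum_{j=1}^{4Ln}\frac4j\le9\log n .
\end{equation}
Every $z$ with $w_z>0$ satisfies $|x-z|\ge L$. Let $G$ be the intersection of the
$G_k$ over $\sqrt n\le k\le n$. By Lemma~\ref{lem:peierls},
$\prob(G^c)\le2^{1-\sqrt n}$.

Suppose that $G$ occurs and $T(0,x)\in[r,r+\delta)$. Then some path from $0$ to
$x$ has passage time less than $r+\delta$. For each integer $k\in[\sqrt n,n]$,
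this path contains $k$ slow vertices with $0<|z|\le4Lk$, and they are pivotal by
Lemma~\ref{lem:shortcut}. So the $k$-th largest term of the sum $W$ is at least
$1/(4Lk)$, and
\[
W\ge\sum_{\sqrt n\le k\le n}\frac1{4Lk}\ge\frac{\log n}{12L}.
\]
Markov's inequality, Lemma~\ref{lem:cs} and \eqref{eq:norm} now give, for every
$r$,
\[
\prob\big(T(0,x)\in[r,r+\delta)\big)
\le\prob(G^c)+\frac{12L}{\log n}\,\pe W
\le2^{1-\sqrt n}+\frac{144L^2}{\rho\sqrt{\log n}} .
\]
A closed unit interval is covered by $\lfloor1/\delta\rfloor+1$ intervals of this
form. Since $n$ is comparable to $\|x\|$, and $L,\delta,\rho$ depend only on $F$,
the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only large $\|x\|$ matter. Let $M_x$ be a median of $T(0,x)$, and set
\[
h_x=\frac{\sqrt{\log\|x\|}}{16C_1},\qquad A_x=M_x-h_x,\qquad B_x=M_x+h_x .
\]
The interval $[A_x,B_x]$ is covered by at most $2h_x+1$ unit intervals. By
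Theorem~\ref{thm:ball}, it contains $T(0,x)$ with probability at most
$1/8+C_1/\sqrt{\log\|x\|}$, which is less than $1/4$ for large $\|x\|$. Then both
$\prob(T(0,x)\le A_x)$ and $\prob(T(0,x)\ge B_x)$ are at least $1/2-1/4$, while
$(B_x-A_x)/\sqrt{\log\|x\|}=1/(8C_1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cylinder}}\label{sec:cylinder}

The one new point is that shortcuts must stay in the cylinder.

\begin{lem}\label{lem:strip}
Any two vertices of $\mathcal C(x;\alpha)$ are joined by a direct path in
$\mathcal C(x;\alpha)$.
\end{lem}

\begin{proof}
Let $z\ne y$ be two such vertices. The cylinder is convex, so by induction it is
enough to find one step from $z$ that reduces the $\ell^1$ distance to $y$ and
ends in the cylinder. Let $\varphi$ be the signed Euclidean distance to the line
$\mathbb Rx$, with the sign chosen so that $\varphi(z)\ge0$. This is a linear
function, and one step changes it by at most $1\le\|x\|^\alpha$. If some step
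toward $y$ does not increase $\varphi$, it leads to a value in $[-1,\varphi(z)]$.
Otherwise every step toward $y$ increases $\varphi$. As $y-z$ is a sum of such
steps, the first of them leads to a value in $[\varphi(z),\varphi(y)]$. In both
cases we remain in the cylinder.
\end{proof}

In particular, $T(0,x;\alpha)$ is finite. Keep step 1 as it is, and define
pivotal vertices using $T(0,x;\alpha)$. Lemma~\ref{lem:shortcut} holds for paths
$\Gamma$ in the cylinder, because Lemma~\ref{lem:strip} lets us choose the direct
segment there. Lemma~\ref{lem:cs} also holds, since its proof used only that the
passage time is nondecreasing in the weights. The proof of
Theorem~\ref{thm:ball} therefore gives the bound $C_2/\sqrt{\log\|x\|}$ without
change. This is the claimed estimate if $\alpha\ge1$.

For $\alpha<1$, again put $n=\lfloor|x|/(5L)\rfloor$, which we may assume to be
large. Now let $w_z=1$ if $z\in\mathcal C(x;\alpha)$ and $|z|\le4Ln$, and $w_z=0$
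otherwise. Then $\sum_zw_z^2\le C_3n^{1+\alpha}$ for some $C_3=C_3(F,\alpha)$. If
$G_n$ occurs and $T(0,x;\alpha)\in[r,r+\delta)$, Lemma~\ref{lem:shortcut} gives
$W\ge n$. By Lemmas~\ref{lem:peierls} and \ref{lem:cs},
\[
\prob\big(T(0,x;\alpha)\in[r,r+\delta)\big)
\le2^{-n}+\frac{\pe W}{n}
\le2^{-n}+\frac{4L\sqrt{C_3}}{\rho}\,n^{-(1-\alpha)/2}.
\]
Covering a unit interval as before yields the bound
$C_2\|x\|^{-(1-\alpha)/2}$. Finally, the fluctuation statement follows from the
proof of Theorem~\ref{thm:main}, with $h_x=s_x/(16C_2)$. \qed

\end{document}
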